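# Strebel's theorem in every rank, and flat fronts with embedded ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** On any punctured Riemann surface of hyperbolic finite type, and in any rank, there is exactly one spectral curve with prescribed distinct real residues on which the real part of the Liouville form is exact. In rank two this is Strebel's theorem. The same theory shows that flat fronts of maximal genus in hyperbolic 3-space are determined by their ends. We also prove that a complete flat front of genus $g$ with $n$ regular embedded ends exists if and only if $4g\le (n-2)^2$. This solves a problem of Kokubu, Rossman, Umehara and Yamada in sharp form.

## 1. Results

Kokubu, Rossman, Umehara and Yamada [KRUY2] showed that the asymptotic shape of a regular end of a flat surface in $H^3$ is governed by one real number read from its holomorphic data, the *pitch*. For an embedded end, the pitch is determined by the residue of $dG/(G-G_*)$, where $G,G_*$ are the hyperbolic Gauss maps. The surface closes up exactly when this form has imaginary periods.

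Here we prescribe the real residues and solve for the global object. The natural setting for this question is that of spectral curves.

### Spectral curves

Let $X$ be a compact connected Riemann surface with canonical bundle $K$. Let $D\subset X$ be a nonempty finite set, and let $\lambda$ be the Liouville form on $T^*X$. A *spectral curve* of rank $r\ge2$ is a curve in $T^*(X\setminus D)$ of the form
$$F=\lambda^r+q_1\lambda^{r-1}+\dots+q_r=0,\qquad q_i\in H^0\big(X,K(D)^{\otimes i}\big).$$
We call it *exact* if $\operatorname{Re}\oint_\gamma\lambda=0$ for every loop $\gamma$ in the curve. Loops may change branch at singular points. Without this convention uniqueness would fail, since every curve with real residues and rational normalization would qualify.

**Previous results.**

- Strebel [St, §23] proved existence and uniqueness of a quadratic differential $-q$ whose closed trajectories fill punctured discs of prescribed perimeters $2\pi m_p$ around the points $p\in D$. This is the case $r=2$, with residues $\pm m_p$. On $\lambda^2=q$, the primitive of $\operatorname{Re}\lambda$ is the signed distance to the critical graph.
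- Bertola [Be] treated the related period problem for hyperelliptic curves in an external field.
- Eynard and Oukassi [EO] proved *existence* of curves with imaginary periods in any rank over $\mathbb P^1$, allowing poles of any order. They proposed extending this to Hitchin spectral curves over an arbitrary base.

I know of no general uniqueness theorem for $r\ge3$.

**Theorem 1.** *Suppose $\deg K(D)>0$. At each point of $D$ prescribe $r$ distinct real numbers, with total sum zero over $D$. Then there is exactly one exact spectral curve of rank $r$ on which $\lambda$ has these residues.*

Theorem 4 below also allows repeated residues. We treat only simple poles. As in rank two, the exact curve may be singular.

### Flat fronts

A flat front is a flat surface in $H^3$ with wave-front singularities. It is *complete* if its singular set is compact and every divergent path has infinite length. An end is *regular* if $G,G_*$ extend meromorphically to it. Put $d=\deg G$ and $d_*=\deg G_*$. A complete flat front with $n$ regular ends satisfies $d+d_*\ge n$, with equality exactly when all ends are embedded [KUY, Theorem 3.13].

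**Previous results.** A genus one example with five embedded ends appears in [KUY]. Examples of genus $g$ with $4g+1$ embedded ends appear in [KRUY1], and I know of none with fewer. Section 4 of [KRUY1] asks:

> Is there a complete flat front in $H^3$ of genus $k\ge1$ with $2k+2$ embedded ends?

The case $k=1$ was raised in [KUY, Remark 3.17] and is also left open in [KRUY1].

**Theorem 2.** *Let $d,d_*\ge1$. A complete flat front of genus $g$ with regular embedded ends and Gauss maps of degrees $d,d_*$ exists if and only if $0\le g\le(d-1)(d_*-1)$. Hence one of genus $g$ with $n\ge1$ regular embedded ends exists if and only if*
$$4g\le (n-2)^2 .$$

So the answer is yes for every $k$. The least number of ends in genus $g\ge1$ is $2+\lceil2\sqrt g\rceil$.

Let $m$ be the residue of $dG/(G-G_*)$ at a complete regular embedded end. We shall see that its pitch is
$$-1+\frac1{2\max(m,1-m)}.\tag{1}$$
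Reversing the normal exchanges $m$ and $1-m$. Thus $m$ is a signed version of the pitch.

**Theorem 3.** *Let $p_1,\dots,p_n\in\mathbb C$ be distinct. Let $m_1,\dots,m_n$ be nonzero reals whose sum is an integer $d\in[2,n-2]$, and put $d_*=n-d$. Consider the curves $C\subset\mathbb P^1\times\mathbb P^1$ such that:*

- *the coordinates $x,y$ have degrees $d,d_*$ on $C$;*
- *$C$ crosses the diagonal $\Delta$ transversally at each $(p_j,p_j)$, and $dx/(x-y)$ has residue $m_j$ there.*

*For exactly one such curve, the representation formula (11), with $(G,G_*)=(x,y)$, defines a continuous map $C\setminus\Delta\to H^3$.*

*In particular, up to parallel displacement there is at most one complete flat front of the maximal genus $(d-1)(d_*-1)$ with regular embedded ends at the $p_j$ and residues $m_j$.*

### Method

As in [EO], we minimize a regularized energy. It is a special Kähler potential of the kind studied in [KS] and [Hi]. The difficulty in proving uniqueness is that the energy need not be Lipschitz at singular curves.

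We show that every non-exact curve has uniform descent directions nearby (§4). We then show that every exact curve, however singular, is a local minimum (§5). A mountain pass argument in the spirit of [PS] finishes the proof (§6). Theorem 2 is proved independently in §7, by opening nodes in the manner of Traizet [Tr].

## 2. The general theorem

For each $p\in D$ fix distinct reals $m_\nu=m_{p,\nu}$, with multiplicities $r_\nu\ge1$ satisfying $\sum_\nu r_\nu=r$. In a local coordinate $z$ write $\lambda=w\,dz$, and regard $F$ as a monic polynomial $F(z,w)$.

Let $B$ be the set of those $F$ that factor near each $p\in D$, where $z(p)=0$, as
$$F=\prod_\nu F_\nu(z,\,w-m_\nu/z).\tag{2}$$
Here $F_\nu$ is monic of degree $r_\nu$ with holomorphic coefficients.

If nonempty, $B$ is an affine space. Indeed, (2) implies that $z^rF(z,y/z)$ has multiplicity at least $r_\nu$ at each point $(0,m_\nu)$. These are affine-linear conditions on $F$. Conversely, they force the Weierstrass factor at $(0,m_\nu)$ to have both degree and multiplicity $r_\nu$, which gives (2). The factors $F_\nu$ depend holomorphically on $F$. Let $V$ be the vector space of translations of $B$.

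Form a surface $\pi:S\to X$ by attaching to $T^*(X\setminus D)$ one line $\{z=0\}$ for each pair $(p,\nu)$, using the chart $(z,\hat w)$ with $\hat w=w-m_\nu/z$. The form $d\lambda=d\hat w\wedge dz$ is holomorphic on $S$. Each $b\in B$ defines a compact curve $C_b\subset S$. Let $B^\circ$ be the Zariski open set where $C_b$ is smooth. The genus of a disconnected smooth curve means the sum of the genera of its components.

For $b$ in a fixed compact set, the groups of sheets in (2) stay apart over a fixed small disc about $p$. Take a cutoff $\chi(z)$ supported in that disc and equal to $1$ near $0$. Put $\varphi=m_\nu\chi\log|z|$ near group $\nu$, and $\varphi=0$ outside the discs. Then
$$\sigma=\operatorname{Re}\lambda-d\varphi$$
is a smooth form on a neighbourhood of these curves in $S$. It has the local shape $\operatorname{Re}(f\,dz)$ and is closed on each curve.

Call $b$ *exact* if $\oint_\gamma\sigma=0$ for all loops $\gamma$ in $C_b$. This does not depend on $\chi$. It agrees with the definition in §1 when all $r_\nu=1$.

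**Theorem 4.** *Suppose that all the curves $C_b$ are reduced and at least one is smooth. Then $B$ has exactly one exact point. It is the only local minimum of the energy $E$ defined in §3.*

We assume these hypotheses until the theorem is proved.

Let $Z_b$ be the union of $D$ and the zero set of the discriminant of $F$. The discriminant is a nonzero section of $K(D)^{\otimes r(r-1)}$. So $Z_b$ has bounded cardinality and varies continuously in the Hausdorff metric.

A vector $v\in V$ is a polynomial $\dot F$ of degree less than $r$. Over $X\setminus Z_b$, the derivative of $\lambda$ in the direction $v$, at fixed $z$, is
$$\alpha_{b,v}=-\frac{\dot F}{\partial_wF}\,dz .$$
If this form equals $\alpha_i\,dz$ on the sheet $w=w_i(z)$, then
$$\dot F=-\sum_i\alpha_i\prod_{j\ne i}(w-w_j).\tag{3}$$

**Lemma 5.** *For $b\in B^\circ$, the map $v\mapsto\alpha_{b,v}$ is an isomorphism from $V$ onto the holomorphic 1-forms on $C_b$.*

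*Proof.* The form $\alpha_{b,v}$ is a Poincaré residue, so it is holomorphic. Over $D$, use the expression $-\dot F_\nu\,dz/\partial_{\hat w}F_\nu$. Injectivity follows from (3).

Given a holomorphic form, define $\dot F$ by (3). Define $\dot F_\nu$ in the same way, using only the sheets of group $\nu$. The coefficients of $\dot F\,dz$ away from $D$, and those of $\dot F_\nu\,dz$, are traces of holomorphic 1-forms. They are therefore holomorphic. Near $p$, the polynomial $\dot F$ is the derivative of $\prod(F_\nu+t\dot F_\nu)$ at $t=0$. Hence $\dot F\in V$. ∎

**Lemma 6.** *The set of exact points is countable.*

*Proof.* By generic smoothness and Noetherian induction, $B$ is a finite union of smooth locally closed subvarieties $T$ over which the normalizations $\tilde C_b$ form a smooth family.

Let $v\ne0$ be tangent to $T$. Then $\alpha_{b,v}$ is the contraction of the pulled-back holomorphic form $d\lambda$ with a local lift of $v$. It is therefore holomorphic on $\tilde C_b$, and it is nonzero by (3).

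The derivative of $[\sigma]\in H^1(\tilde C_b,\mathbb R)$ along $v$ is $[\operatorname{Re}\alpha_{b,v}]\neq0$. So the zeros of $[\sigma]$ are isolated in $T$. ∎

## 3. The energy

Fix a conformal metric on $X$. We use it to measure distances, and the lengths of forms $f\,dz$ on the sheets. Put
$$\|v\|_b=\sup\ \operatorname{dist}(\pi(\cdot),Z_b)\,|\alpha_{b,v}|\ \in[0,\infty],$$
where the supremum is over all sheets above $X\setminus Z_b$. Constants denoted by $c$ are locally uniform in $b$.

The set $\mathcal K=\{(b,v):\|v\|_b\le1\}$ is closed, because the expression under the supremum is continuous in $(b,v)$ at each fixed $z\notin Z_b$. Applying (3) over a fixed disc disjoint from $Z_b$ gives $|v|\le c\|v\|_b$ for any fixed norm $|\cdot|$ on $V$. Locally on $B^\circ$, the mean value inequality also gives $\|v\|_b\le c\|\alpha_{b,v}\|_{L^2}\le c'|v|$.

Let $e_b=\sum_i|w_i|^2\,dA_z$, where $dA_z$ is Euclidean area in the coordinate $z$. This density does not depend on the coordinate. Near $p\in D$,
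$$\sum_i|w_i|^2=\frac{\mu_p}{|z|^2}+2\operatorname{Re}\sum_\nu\frac{m_\nu}{\bar z}\,U_\nu(z)+\sum_i|\hat w_i|^2,\qquad \mu_p=\sum_\nu r_\nu m_\nu^2 .\tag{4}$$
Here $U_\nu$ is the sum of the $\hat w_i$ in group $\nu$, and it is holomorphic in $(z,b)$.

Fix $b_*\in B$ and define
$$E(b)=\int_X(e_b-e_{b_*}),\qquad \ell_b(v)=\int_X\partial_ve_b\quad(\|v\|_b<\infty).$$

**Lemma 7.**

1. *$E$ is continuous and has compact sublevel sets.*
2. *$\ell$ is finite and continuous on $\mathcal K$.*
3. *If $b(t)$ is a Lipschitz path and $\|\dot b\|_b$ is essentially bounded, then $E(b(1))-E(b(0))=\int_0^1\ell_b(\dot b)\,dt$.*
4. *For $b\in B^\circ$, we have $\ell_b(v)=2\int_{C_b}\sigma\wedge\operatorname{Im}\alpha_{b,v}$.*

*Proof.* (1) By (4), $e_b-e_{b_*}=O(1/|z|)$ near $D$. Continuity follows by dominated convergence.

On a fixed coordinate disc about $p$, the function $\sum|zw_i|^2$ is subharmonic and equals $\mu_p$ at $0$. So the integral of $e_b-\mu_p|z|^{-2}dA_z$ over the disc is nonnegative. If $X'$ is the complement of these discs, it follows that $E(b)\ge\int_{X'}e_b-\text{const}$.

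Each $|q_i|^{2/i}$ is at most a fixed multiple of $e_b$. A bound on $E$ therefore bounds $\int_{X'}|q_i|^{2/i}$, and hence bounds $b$.

(2) By (4) and the inequality $|v|\le c\|v\|_b$,
$$|\partial_ve_b|\le c\,\|v\|_b\,/\operatorname{dist}(\cdot,Z_b).\tag{5}$$
The functions $1/\operatorname{dist}(\cdot,Z_b)$ are bounded in $L^{3/2}(X)$, so they are uniformly integrable. Apply Vitali's convergence theorem.

(3) Write the discriminant in a chart as $\delta_t(z)$. Each of its zeros is a simple zero of some derivative $\partial_z^k\delta_t$. The simple zeros of $\partial_z^k\delta_t$ lie locally on Lipschitz graphs $z=\zeta(t)$. Thus $\bigcup_tZ_{b(t)}$ lies in countably many Lipschitz arcs and has area zero.

For $z$ outside this set, $t\mapsto e_{b(t)}(z)$ is Lipschitz. Integrate its derivative in $t$, and use (5) and Fubini's theorem.

(4) Pointwise, $\partial_ve_b$ is the sum over the sheets of $2\operatorname{Re}\lambda\wedge\operatorname{Im}\alpha_{b,v}$. Since $\varphi$ has only logarithmic singularities, Stokes' theorem gives $\int d\varphi\wedge\operatorname{Im}\alpha_{b,v}=0$. ∎

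Define the *slope* by $\Lambda(b)=\max\{-\ell_b(v):\|v\|_b\le1\}$. It is nonnegative. It is upper semicontinuous, because $\ell$ is continuous on $\mathcal K$ and the projection $\mathcal K\to B$ is proper.

## 4. Descent near a non-exact curve

**Proposition 8.** *If $b_0$ is not exact, then $\Lambda$ has a positive lower bound near $b_0$.*

*Proof.* Put $C=C_{b_0}$. Let $\tilde C$ be its normalization, and let $Q\subset C$ be the finite set of points over $Z_{b_0}$.

Let $\Gamma$ be the bipartite graph whose vertices are the components of $\tilde C$ and the points of $Q$. Its edges are the points of $\tilde C$ over $Q$.

Let $W$ be the real vector space of meromorphic forms on $\tilde C$ satisfying two conditions:

- all poles are simple and lie over $Q$;
- the residues are real and sum to zero over each point of $Q$.

The residue vectors of such forms are exactly the real 1-cycles of $\Gamma$. Hence
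$$\dim W=2\,\mathrm{genus}(\tilde C)+\dim H_1(\Gamma,\mathbb R)=\dim H^1(C,\mathbb R).$$

**Step 1: some $\alpha\in W$ has $\int_{\tilde C}\sigma\wedge\operatorname{Im}\alpha\ne0$.**

Suppose not. Testing with holomorphic forms shows that $\sigma=du$ on $\tilde C$. Stokes' theorem then gives $\sum_Pu(P)\operatorname{Res}_P\alpha=0$ for all $\alpha\in W$.

So the cochain $P\mapsto u(P)$ on $\Gamma$ is a coboundary. After adding a constant on each component, $u$ descends to a continuous function on $C$. Thus $b_0$ is exact, a contradiction.

**Step 2: a space of the same dimension on nearby smooth curves.**

Choose small disjoint discs about the points of $Z_{b_0}$, with coordinates scaled so that each is $\{|z|<4\}$. Over them, $C$ splits into disjoint pieces, one for each $q\in Q$. Each piece is given by a Weierstrass polynomial.

Let $b\in B^\circ$ be near $b_0$. Then $Z_b$ lies in the discs $\{|z|<1\}$, and the splitting persists over $\{|z|\le3\}$. Call the resulting pieces $M_q\subset C_b$.

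Each $M_q$ is connected when $b$ is close enough to $b_0$. Otherwise, along a sequence $b\to b_0$, its polynomial would split into two monic factors with nowhere vanishing resultant. A subsequence of these factors would converge to complementary factors of the Weierstrass polynomial at $q$. Their resultant vanishes at $z=0$, but not identically, because $C$ is reduced. This contradicts Hurwitz's theorem.

Collapsing each $M_q$ to a point turns $C_b$ into a space homeomorphic to $C$. Since the $M_q$ are connected, the classes in $H^1(C_b,\mathbb R)$ that vanish on every $M_q$ form a copy of $H^1(C,\mathbb R)$. Therefore
$$W_b=\{\alpha\text{ holomorphic on }C_b:\ \operatorname{Re}\alpha\text{ is exact on every }M_q\}$$
has real dimension $\dim W$.

**Step 3: a uniform bound.**

Let $N(\alpha)$ be the $L^2$ norm of $\alpha$ over the complement of the discs $\{|z|\le1\}$. We claim that
$$|\alpha|\le c\,N(\alpha)/\operatorname{dist}(\pi(\cdot),Z_b)\qquad(\alpha\in W_b).\tag{6}$$
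Outside the discs $\{|z|<2\}$ this follows from the mean value inequality.

On $M_q$ write $\operatorname{Re}\alpha=dh$. For almost every $t$, the level set $\{h=t\}$ is smooth. Orient it as part of the boundary of $\{h\ge t\}$. Then $\operatorname{Im}\alpha=*dh$ has constant sign on it, and Stokes' theorem gives
$$\int_{h=t}|\alpha|\le\int_{\partial M_q}|\alpha|\le cN(\alpha).\tag{7}$$

Take a point of $M_q$ over $z_0$, where $|z_0|<2$ and $z_0\notin Z_b$. Let $\rho$ be the smaller of $1$ and the coordinate distance from $z_0$ to $Z_b$. The disc $|z-z_0|<\rho$ lifts univalently through this point. On the lift, $\alpha=d\Phi$ with $\operatorname{Re}\Phi=h$.

By Bloch's theorem, the image of $\Phi$ contains a disc of radius $R=\rho|\Phi'(z_0)|/12$. For an interval of values of $t$, the line $\operatorname{Re}\Phi=t$ meets that disc in a segment of length at least $R$. So (7) gives $R\le cN(\alpha)$. This proves (6).

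**Step 4: passing to the limit.**

Let $b_n\to b_0$ with $b_n\in B^\circ$, and choose $N$-orthonormal bases of $W_{b_n}$. By (6), a subsequence converges locally uniformly over $X\setminus Z_{b_0}$ to an $N$-orthonormal set of forms on $C\setminus Q$.

Again by (6), the limits have at most simple poles on $\tilde C$. The periods of a form in $W_{b_n}$ around the boundary circles of $M_q$ are imaginary and sum to zero. So the limits lie in $W$. By Step 2, they span $W$.

The form $\alpha$ of Step 1 is therefore a limit of forms $\alpha_{b_n,v_n}$ with $\|v_n\|_{b_n}$ bounded. Recall that locally $\sigma=\operatorname{Re}(f\,dz)$ with $f$ bounded. Lemma 7(4), estimate (6) and Vitali's theorem give
$$\ell_{b_n}(v_n)\longrightarrow2\int_{\tilde C}\sigma\wedge\operatorname{Im}\alpha\ne0 .$$
Thus $\Lambda(b_n)$ cannot tend to zero.

Hence $\Lambda$ has a positive lower bound on the part of $B^\circ$ near $b_0$. Since $B^\circ$ is dense and $\Lambda$ is upper semicontinuous, the bound holds on a full neighbourhood. ∎

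## 5. Exact curves are local minima

**Proposition 9.** *If $b_0$ is exact, then $E$ has a local minimum at $b_0$.*

*Proof.* Let $g=\dim B$, which we may assume positive. By Lemma 5 it is the genus of the smooth curves. On $B^\circ$, differentiating along loops with a fixed projection to $X$ gives
$$\partial_v\oint_\gamma\sigma=\operatorname{Re}\oint_\gamma\alpha_{b,v}.\tag{8}$$

We shall also use the following limit property.

**(L)** *Let $t\mapsto b(t)$ be a holomorphic disc with $b(t)\in B^\circ$ for $t\neq0$. Let $\gamma_t$ be a locally constant homology class on $C_{b(t)}$ over a sector. As $t\to0$, the period $\oint_{\gamma_t}\sigma$ tends to the integral of $\sigma$ over a cycle in $C_{b(0)}$.*

To see this, apply semistable reduction. After a base change, the family is dominated by one with a nodal central fibre, which still maps to $S$. Represent $\gamma_t$ by loops that cross each neck with bounded winding. These converge to loops in the central fibre, and their lengths inside small neighbourhoods of the nodes are uniformly small. Since $\sigma$ is smooth, (L) follows.

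**Step 1: normal form of the period matrix.**

Local minimality may be checked after pulling back by a proper surjection, at each point of the fibre. Pull back by a resolution making $B\setminus B^\circ$ a normal crossing divisor. Then, in each chart, replace the coordinates by powers of themselves to make the monodromy unipotent.

We now have a polydisc with coordinates $s=(s_1,\dots,s_g)$. Its origin maps to $b_0$, and the set $\{s_1\cdots s_g\ne0\}$ maps into $B^\circ$.

The weight one case of the nilpotent orbit theorem [Sch] gives a symplectic homology basis $\mathcal A_j,\mathcal B_j$, with the $\mathcal A_j$ single-valued, whose period matrix is
$$\tau=\tau_0(s)+\sum_jN_j\frac{\log s_j}{2\pi i}.$$
Here $\tau_0$ is symmetric and holomorphic on the polydisc, and the $N_j$ are real, symmetric and positive semidefinite. Split each $N_j$ into matrices of rank one. This gives
$$\tau=\tau_0(s)+\sum_en_en_e^{T}\,\frac{\log M_e(s)}{2\pi i},\tag{9}$$
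with real vectors $n_e$ and nonconstant monomials $M_e$.

**Step 2: the $\mathcal A$-periods.**

Let $P_{\mathcal A},P_{\mathcal B}\in\mathbb R^g$ be the periods of $\sigma$. The function $P_{\mathcal A}$ is single-valued, and it is pluriharmonic by (8). Thus $P_{\mathcal A}=\operatorname{Re}a+\sum c_j\log|s_j|$, with $a$ holomorphic off the coordinate hyperplanes.

By (L), $P_{\mathcal A}$ stays bounded when one $s_j$ tends to zero and the others are fixed. So every $c_j$ vanishes, and the Laurent series of $a$ has no negative powers.

Since $b_0$ is exact, (L) also shows that all periods of $\sigma$ tend to zero along rays to the origin. We may therefore take $a(0)=0$. By (8) and complex linearity, the $\mathcal A$-periods and $\mathcal B$-periods of $\alpha$ are $da$ and $\tau\,da$. In particular $a\not\equiv0$.

**Step 3: making the periods monomial.**

Put $t_e=n_e\cdot a$. Pull back by a further resolution that principalizes the ideal $(a_1,\dots,a_g)$, the nonzero ideals $(t_e)$, and the ideals $(s_j)$. Work at a point over the origin, and call the new coordinates $s$ again.

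The form (9) is preserved, because logarithms of units can be absorbed in $\tau_0$. Now $a$ is a monomial of degree $k\ge1$ times a nonvanishing vector. Each nonzero $t_e$ is a monomial of degree $k_e\ge1$ times a unit. Put $k_e=1$ if $t_e\equiv0$.

Let $\Theta=\sum s_j\partial/\partial s_j$. As $s\to0$, uniformly for $0<\rho\le1$,
$$(\Theta a)(\rho s)=k\rho^k\big(a(s)+o(|a(s)|)\big),\qquad(\Theta t_e)(\rho s)=k_e\rho^{k_e}t_e(s)(1+o(1)).$$
Take branches of the logarithms with bounded arguments, and put $L_e=-\frac1{2\pi}\log|M_e(s)|$. Then $L_e\to\infty$, and
$$\frac{\log M_e(\rho s)}{2\pi i}=iL_e+O(1+|\log\rho|).$$

By (8), (L) and exactness, $P_{\mathcal B}=\operatorname{Re}a^D$, where
$$a^D(s)=\int_0^1(\tau\,\Theta a)(\rho s)\,\frac{d\rho}\rho .$$
Substituting the estimates above gives
$$a^D=\tau_0(0)a+i\sum_eL_et_e(1+o(1))\,n_e+o(|a|),$$
$$\tau\,\Theta a=k\tau_0(0)a+i\sum_ek_eL_et_e(1+o(1))\,n_e+o(|a|).$$

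**Step 4: the radial derivative is positive.**

By Lemma 7 and Riemann's bilinear relations,
$$\tfrac12\tfrac{d}{d\rho}E(\rho s)\big|_{\rho=1}=\operatorname{Re}a\cdot\operatorname{Im}(\tau\Theta a)-\operatorname{Re}a^D\cdot\operatorname{Im}\Theta a .$$
Use $n_e\cdot a=t_e$ and $n_e\cdot\Theta a=\Theta t_e$. The terms involving $\operatorname{Re}\tau_0(0)$ cancel by symmetry, and the right side becomes
$$k\,\bar a^{T}\operatorname{Im}\tau_0(0)\,a+\sum_ek_eL_e|t_e|^2(1+o(1))+o(|a|^2).\tag{10}$$

Let $u\neq0$ be a real vector orthogonal to all the $n_e$. The function $u^T\operatorname{Im}\tau_0(s)u$ is pluriharmonic on the polydisc. Off the coordinate hyperplanes it equals $u^T(\operatorname{Im}\tau)u>0$. By the minimum principle it is positive at $0$.

Hence $\operatorname{Im}\tau_0(0)+L\sum n_en_e^T$ is positive definite for large $L$. Since every $L_e\to\infty$, the expression (10) is positive for all small $s$ off the hyperplanes.

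Integrating along rays gives $E(s)>E(0)$ for those $s$. By continuity, $E(s)\ge E(0)$ for all small $s$. ∎

## 6. Proofs of Theorems 4 and 1

We use Kneser's theorem for differential inclusions ([Da]; [AC, Chapter 2]):

> Let $\mathcal F$ be a bounded set-valued map on $\mathbb R^N$ with closed graph and nonempty convex values. Then $\dot b\in\mathcal F(b)$ has a solution from every initial point. The set reached at time $1$ from a compact connected set is compact and connected.

*Proof of Theorem 4.* Put $\kappa(b)=\inf_{b'}\big(\Lambda(b')+|b-b'|\big)$. This function is continuous and satisfies $0\le\kappa\le\Lambda$. By Proposition 8 it is positive at every non-exact point. Set
$$\mathcal F(b)=\{v:\ \|v\|_b\le1,\ \ \ell_b(v)\le-\kappa(b)\}.$$
By §3, $\mathcal F$ is locally bounded and has closed graph and nonempty convex values. By Lemma 7(3), every solution of $\dot b\in\mathcal F(b)$ satisfies
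$$\tfrac{d}{dt}E(b(t))\le-\kappa(b(t))\quad\text{almost everywhere}.$$
Solutions therefore stay in compact sublevel sets. The quoted theorem applies after multiplying $\mathcal F$ by a cutoff equal to $1$ near such a set.

If $\kappa(b)>0$, a solution starting at $b$ strictly decreases $E$, so $b$ is not a local minimum. Together with Propositions 8 and 9, this gives
$$\kappa(b)=0\iff b\text{ is exact}\iff b\text{ is a local minimum of }E.$$
Since $E$ attains its minimum, an exact point exists.

Suppose that $b_0\ne b_1$ are both exact. Let $h$ be the infimum of $\max_AE$ over all compact connected sets $A$ containing both points. The infimum is attained. Indeed, let $A$ be the intersection, over $\epsilon>0$, of the components of $\{E\le h+\epsilon\}$ that contain $b_0$. These are nested compact connected sets, and all contain $b_1$.

Let $A'$ be the set reached from $A$ at time $1$. It is compact and connected, and $E\le h$ on it. It contains $b_0$ and $b_1$, because constant paths at exact points are solutions. By the definition of $h$, the closed set $Y=A'\cap\{E=h\}$ is nonempty.

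Along a solution that starts in $A$ and ends in $Y$, the energy is constant, so $\kappa=0$. Every point of $Y$ is thus exact and a local minimum. Since $E\le h$ on $A'$, it follows that $Y$ is open in $A'$.

Therefore $Y=A'$. A connected subset of $B$ with two distinct points is uncountable. This contradicts Lemma 6. ∎

*Proof of Theorem 1.* Put $L=K(D)$. All multiplicities equal $1$, so membership in $B$ just prescribes the values of each $q_i\in H^0(L^i)$ on $D$.

For $i=1$ these values are attained because the residues sum to zero. For $i\ge2$ they are attained because $H^1(L^i(-D))=H^0(L^{1-i})^*=0$. So $B$ is nonempty. Every $C_b$ is smooth and unramified over $D$, and is therefore reduced.

We may add to $q_r$ any section of $L^r(-D)=K\otimes L^{r-1}$. If this bundle has no base point outside $D$, Bertini's theorem gives a smooth member, and Theorem 4 applies. This is the case when $(r-1)\deg L\ge2$.

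Otherwise $r=2$ and $\deg L=1$, which leaves two cases.

- $X$ is a torus and $D=\{p\}$. The bundle is $\mathcal O(p)$, which again has no base point outside $D$.
- $X=\mathbb P^1$ and $|D|=3$. Then $B$ is a single point, and the discriminant has degree two. The curve is a sphere, or two spheres joined at a point. It is simply connected and hence exact. ∎

## 7. Flat fronts

We recall the representation theorem ([KUY, Theorem 2.11]; [KRUY1, Fact 2.7]). Let $G,G_*$ be nonconstant meromorphic functions on a Riemann surface, nowhere equal and with no common branch point. Suppose that $\lambda=dG/(G-G_*)$ has imaginary periods. Then
$$f=\mathcal E\mathcal E^*,\qquad \mathcal E=\begin{pmatrix}G/\xi&\xi G_*/(G-G_*)\\1/\xi&\xi/(G-G_*)\end{pmatrix},\qquad \xi=\exp\int\lambda\tag{11}$$
is a flat front in $H^3=\mathrm{SL}_2(\mathbb C)/\mathrm{SU}(2)$. Its metric is $|\omega+\bar\theta|^2$, where
$$\omega=-\xi^{-2}dG,\qquad \theta=\xi^2(G-G_*)^{-2}dG_*.$$
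The constant of integration gives the parallel family. Every flat front that is not totally umbilic arises in this way. All flat fronts are orientable [KRUY1, Theorem B].

**Lemma 10.** *Let $M$ be a compact connected Riemann surface. Let $(G,G_*):M\to\mathbb P^1\times\mathbb P^1$ be a holomorphic immersion transversal to $\Delta$, with $d,d_*\ge1$, on which $\lambda$ has imaginary periods. Then all but finitely many of the parallel fronts (11) are complete, with $d+d_*$ regular embedded ends.*

*Every complete flat front with regular embedded ends, other than the horosphere, arises in this way.*

*Proof.* There are $d+d_*$ points over $\Delta$. After a rigid motion, $G$ is finite at each of them. Then $z=G-G_*$ is a local coordinate, and $G'(0)=m$ and $G_*'(0)=m-1$, where $m\in\mathbb R$ is the residue of $\lambda$. Up to positive continuous factors,
$$|\omega|=|z|^{-2m}|dG|,\qquad|\theta|=|z|^{2m-2}|dG_*| .$$

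If $m>1/2$, then $|\omega|$ is complete at $0$ and $|\theta/\omega|\to0$. If $m<1/2$, the roles of $\omega$ and $\theta$ are reversed. If $m=1/2$, both are complete, and the limit of $|\theta/\omega|$ differs from $1$ for all but one parallel front. This proves completeness. The ends are embedded by [KUY, Theorem 3.13].

Conversely, $G=G_*$ holds exactly at the ends [KUY, Lemma 3.10]. Their number equals the intersection number $d+d_*$ with $\Delta$. So all intersections are transversal, and the map is an immersion at the ends too. If one Gauss map is constant, the other is unramified and has degree one, which gives the horosphere. ∎

For $m\ge1/2$, the ratio of the Gauss maps defined in [KRUY2] is $(m-1)/m$. Their formula, $\text{pitch}=-(1+\text{ratio})/2$, gives (1). The case $m\le1/2$ is symmetric.

### Proof of Theorem 2

**The upper bound.** An immersion as in Lemma 10 factors through an unramified cover of the normalization of its image. Let $k$ be the degree of this cover. The image has geometric genus $g'\le(d/k-1)(d_*/k-1)$. Hence
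$$g-1=k(g'-1)\le dd_*/k-d-d_*\le dd_*-d-d_* .$$
This is the required bound. Equality forces $k=1$ and a smooth image.

**The curves.** Fix $0\le g\le(d-1)(d_*-1)$. Choose distinct nonzero *real* numbers $x_1,\dots,x_{d_*}$ and distinct nonzero *purely imaginary* numbers $y_1,\dots,y_d$.

The lines $x=x_i$ and $y=y_j$ form a grid. Its dual graph is complete bipartite, with one edge $e=(i,j)$ for each node, and has first Betti number $(d-1)(d_*-1)$. Choose a connected spanning subgraph $\Gamma$ with first Betti number $g$, and a spanning tree of $\Gamma$.

For small $t=(t_e)$, let $C_t\subset\mathbb P^1\times\mathbb P^1$ be the curve obtained by clearing denominators in
$$\sum_{e=(i,j)}\frac{t_e}{(x-x_i)(y-y_j)}=1 .$$
Thus $C_0$ is the grid. For small real $\epsilon\ne0$, put $G=x$ and $G_*=1/(\epsilon y)$. Then
$$\lambda=-\epsilon\lambda_\epsilon,\qquad\lambda_\epsilon=\frac{y\,dx}{1-\epsilon xy}.$$
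On bounded subsets of $\mathbb C^2$, the form $\lambda_\epsilon$ is holomorphic for small $\epsilon$, including $\epsilon=0$.

**The necks.** Near the node $e$, the holomorphic Morse lemma with parameters gives coordinates $(\zeta,\zeta')$ in which $C_t$ is
$$\zeta\zeta'=s_e(t),\qquad s_e=t_e+O(|t|^2).$$
At $t=0$ these coordinates are $(x-x_i,\,y-y_j)$. Expanding in powers of $\zeta,\zeta'$, we obtain on this neck
$$\lambda_\epsilon=\big(T_e+\zeta A(\zeta)+\zeta'\tilde A(\zeta')\big)\frac{d\zeta}\zeta .\tag{12}$$
All coefficients are holomorphic in $(t,\epsilon)$. The coefficient $T_e$ is $s_e$ times a holomorphic function equal to $1$ at the origin. So $((T_e),\epsilon)$ are local coordinates on the parameter space.

Take $T_e>0$ for $e\in\Gamma$, and $T_e=0$ otherwise. Exactly the nodes in $\Gamma$ are then smoothed. The normalization $M$ of $C_t$ is connected and has genus $g$. The map $(G,G_*)$ immerses it, with degrees $d,d_*$.

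**The periods.** Each of the $g$ edges $c$ of $\Gamma$ outside the tree determines a cycle of $\Gamma$. Lift it to a loop $\gamma_c$ in $M$ that follows the grid inside a fixed bounded set.

By (12), crossing a neck from $\zeta=\delta$ to $\zeta'=\delta$, for a fixed small $\delta$, contributes $T_e\log(s_e/\delta^2)$ plus a holomorphic function of the parameters. Put $h_e=-T_e\log T_e$. Then
$$\operatorname{Re}\oint_{\gamma_c}\lambda_\epsilon=\sum_{e\in\gamma_c}\pm h_e+R_c(T,\epsilon),$$
where $R_c$ is smooth near $(0,0)$.

The signs alternate, because the loop passes alternately from a horizontal line to a vertical one and back. Moreover $R_c(0,0)=0$. Indeed, it is the real part of $\oint y\,dx$ over a loop in the grid, and that integral is a sum of imaginary numbers $y_j(x_i-x_{i'})$.

Take a small $\eta>0$ and put $\epsilon=\eta^2$. Set $h_e=\eta$ on the tree, and let the remaining $h_c$ range over $[\eta/2,2\eta]$. These values determine small numbers $T_e>0$ continuously, with $T_e=O(\eta/|\log\eta|)$.

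With suitable orientations of the loops, the period equations become
$$h_c=\eta-R_c(T,\epsilon).$$
Since $R_c=o(\eta)$, the right sides map the cube $[\eta/2,2\eta]^g$ continuously into itself. Brouwer's fixed point theorem gives a solution.

**The ends.** Near $(\infty,y_j)$, the curve is a graph $y=y_j+o(1)$ over a fixed disc in the coordinate $1/x$. By Rouché's theorem, the equation $G=G_*$, that is $1/x=\epsilon y$, has a root there. Likewise $1/y=\epsilon x$ has a root near each $(x_i,\infty)$.

This gives $d+d_*$ distinct intersections with $\Delta$. So there are no others, and all are transversal.

Cut $M$ along the waists of the necks. This leaves one planar piece for each line, and each piece contains exactly one end. The periods of $\lambda$ on the waists are $\pm2\pi i\epsilon T_e$. Its poles other than the ends lie at $G=\infty$ and have integer residues. By the residue theorem on each piece, the residue at each end is real.

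The waists, the small loops around the poles, and the loops $\gamma_c$ generate the homology of $M$ minus the poles. So all periods of $\lambda$ are imaginary, and Lemma 10 gives the required front.

Finally, for $n\ge2$ the maximum of $(d-1)(d_*-1)$ subject to $d+d_*=n$ is $\lfloor(n-2)^2/4\rfloor$. The case $n=1$ is the horosphere. ∎

### Proof of Theorem 3

Apply §2 with $X=\mathbb P^1$, $D=\{p_1,\dots,p_n,\infty\}$ and $r=d$. Prescribe the following residues:

- at $p_j$, the value $m_j$ with multiplicity $1$ and the value $0$ with multiplicity $d-1$;
- at $\infty$, the value $-1$ with multiplicity $d$.

Put $w=1/(x-y)$. With $z=1/x$ we have
$$\lambda=\Big(-\frac1z-\frac{y}{1-yz}\Big)dz.$$
This substitution therefore identifies $(\mathbb P^1\times\mathbb P^1)\setminus\Delta$ with $S$ minus the $n$ lines attached for the residues $m_j$.

A sheet $w=m_j/(x-p_j)+O(1)$ is precisely a branch that crosses $\Delta$ transversally at $(p_j,p_j)$ with residue $m_j$. So $B$ is the set of curves in the theorem. All of them are reduced, because every component meets the ample curve $\Delta$ and all these intersections have multiplicity one.

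We next find a smooth member. Put $P=\prod(x-p_j)$. Choose a polynomial $F_1$, of degrees at most $(d_*,d)$ in $(x,y)$, with $F_1(x,x)=P(x)$. Since $\sum m_j=d$, the polynomial
$$\partial_yF_1(x,x)-P(x)\sum_j\frac{m_j}{x-p_j}$$
has degree at most $n-2$. Write it as $F_2(x,x)$, with $F_2$ of degrees at most $(d_*-1,d-1)$.

For $H$ of degrees at most $(d_*-2,d-2)$, consider the curve
$$F_1+(x-y)F_2+(x-y)^2H=0.$$
It meets $\Delta$ only at the points $(p_j,p_j)$. The linear part of its equation there is $P'(p_j)\big[(x-p_j)-m_j(x-y)\big]$. So the curve lies in $B$ and is smooth along $\Delta$. The family has no base points off $\Delta$, so its general member is smooth by Bertini's theorem. Theorem 4 now gives a unique exact curve.

In (11), $f$ is a point on the geodesic with endpoints $x,y$. Its position on that geodesic is parametrized by $\log|\xi|$ when $x$ is finite, and by $\log|\xi/x|$ near $x=\infty$. Hence $f$ can be chosen single-valued and continuous on $C\setminus\Delta$ exactly when $\sigma$ has a continuous primitive there. Since $C$ is smooth along $\Delta$, this is equivalent to exactness. This proves the first assertion.

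For a front of genus $(d-1)(d_*-1)$, the equality case of the upper bound shows that $(G,G_*)$ is an isomorphism onto a smooth curve of $B$. That curve is exact, so it is the unique exact curve. By (11), it determines the front up to parallel displacement. ∎
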